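\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\LS}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[A short proof of dynamical spectral rigidity]
{A short proof of dynamical spectral rigidity for
$\Z_2$-symmetric convex domains close to a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Simoi, Kaloshin and Wei proved that an axially symmetric convex domain close to a circle has no non-trivial deformation, among such domains, that preserves its length spectrum. We give a short, self-contained proof. It compares two domains directly at a single Fourier frequency, and needs neither higher order normal forms nor the inversion of an operator. The argument applies to $C^7$ boundaries instead of $C^9$, and to deformations that are merely continuous.
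\end{abstract}

\maketitle

\section{Introduction}

Kac~\cite{Ka} asked whether the Laplace eigenvalues of a planar domain determine its shape. In general they do not~\cite{GWW}. A more modest question, that of \emph{spectral rigidity}, is whether a domain in a given class can be deformed without changing its eigenvalues.

\subsection{The Length Spectrum}
For a smooth strictly convex domain, the non-zero singular times of the wave trace lie, up to sign, in the \emph{Length Spectrum}~\cite{AM}. This set consists of the multiples of the perimeter and of the lengths of periodic billiard trajectories. The rigidity question therefore has a dynamical version, in which the Length Spectrum is kept fixed. The purpose of this paper is to give a simple proof of the following theorem of De Simoi, Kaloshin and Wei~\cite{DKW}. The precise statement is in Section~\ref{s:statements}.

\begin{mresult}
Among axially symmetric convex domains that are close to a circle in a finitely smooth topology, every deformation that preserves the Length Spectrum consists of congruent domains.
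\end{mresult}

For each $q\ge2$ there is a symmetric billiard $q$-gon through a marked point on the axis, and its length $\Delta_q$ is constant along an isospectral deformation. The proof in~\cite{DKW} differentiates these lengths and shows that the resulting linear operator is injective. To do so it constructs Lazutkin normal forms of order five, expands the matrix of the operator with errors of order $q^{-4}$, splits off two terms of rank one, and inverts the rest on a weighted sequence space. We use the same orbits, but replace this analysis by two observations.

First, $\Delta_q$ is a maximum of \emph{linear} functionals of the support function. Hence, for two domains, the difference of the lengths $\Delta_q$ lies between two weighted Riemann sums of the difference of the support functions. Nothing has to be differentiated along the family.

Second, if the Fourier coefficients of a function are bounded by $M/j^2$, then moving the $q$ nodes of its Riemann sum by $o(q^{-2})$ changes the sum by $o(M/q^2)$. This is true although the derivative of such a function is not bounded in terms of $M$. As a result, the first order description of the orbits is enough. We choose the frequency $q$ at which the bound $M/j^2$ is attained. Since $\sum_{m\ge2}m^{-2}<1$, the $q$-th coefficient dominates the $q$-th Riemann sum, and the two domains have different $\Delta_q$.

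\subsection{Related prior results}
We take from~\cite{DKW} the choice of orbits, the use of Sard's theorem, and the idea of comparing sums along orbits, in Lazutkin's parameter~\cite{La}, with Riemann sums, in which multiples of $q$ are controlled by a value of the zeta function. The operator method of that paper was later adapted to Robin boundary conditions~\cite{He}, to symplectic billiards~\cite{BBN,FSV}, and, with additional input from KAM theory, to dihedrally symmetric domains near an ellipse~\cite{FKS}.

The expression of the length through the support function is the generating function of Bialy and Mironov~\cite{BM}. Baranzini, Bialy and Sorrentino~\cite{BBS} used it to compare a domain with a disk. Our Lemma~\ref{l:lazutkin} is a weak form of~\cite[Lemma 5.1]{DKW} (see also~\cite{La,ADK}), for which we give a direct proof. Lemma~\ref{l:sampling} uses the device from Gallagher's proof of the large sieve~\cite{Ga}. Absorbing a nonlinear error by interpolation with a higher norm, as we do in Step~2 of Section~\ref{s:proof}, is common in local rigidity problems~\cite{ADK,GL}. We are not aware of an earlier version of the two-domain estimate, Theorem~\ref{t:two}. Apart from elementary facts, the only result that we use without proof is Sard's theorem.

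\subsection*{Outline of the paper}
Section~\ref{s:statements} states the Main Theorem, and Section~\ref{s:reduction} normalizes the domains. In Section~\ref{s:billiard} we construct the orbits and reduce the Main Theorem to Theorem~\ref{t:two}, which is proved in Section~\ref{s:proof}. Section~\ref{s:remarks} contains some comments, and Appendix~\ref{s:appendix} proves the estimate on the orbits.

\section{Definitions and statement of results}\label{s:statements}

We follow the terminology of~\cite{DKW}. Let $\cS^r$ be the class of bounded strictly convex planar domains that have $C^{r+1}$ boundary and at least one axis of symmetry. A \emph{closed geodesic} of such a domain $\Om$ is a closed inscribed polygon that obeys the law of reflection at every vertex.

\begin{definition}
The \emph{Length Spectrum} $\LS(\Om)$ consists of all positive integer multiples of the perimeter of $\Om$ and of the lengths of its closed geodesics.
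\end{definition}

\begin{definition}
A domain $\Om\in\cS^r$ belongs to $\cS^r_\delta$ if, after rescaling to perimeter $1$, the arc-length parameterization of $\partial\Om$ is within $\delta$, in the $C^{r+1}$ norm, of that of the circle of length $1$ tangent to $\partial\Om$ at the initial point.
\end{definition}

\begin{definition}
A family $(\Om_\tau)_{|\tau|\le1}$ is \emph{continuous} if $\tau\mapsto\overline{\Om}_\tau$ is continuous in the Hausdorff metric. It is \emph{dynamically isospectral} if $\LS(\Om_\tau)$ does not depend on $\tau$. It is \emph{isometric} if all its members are congruent, that is, related by rotations and translations.
\end{definition}

\begin{mthm}
There exists $\delta>0$ such that every continuous, dynamically isospectral family in $\cS^6_\delta$ is isometric.
\end{mthm}

\begin{remark}
The Main Theorem of~\cite{DKW} is the same assertion for families in $\cS^8_\delta$ whose boundaries have a parameterization that is continuously differentiable in $\tau$. Such families are continuous and $\cS^8_\delta\subset\cS^6_\delta$, so that theorem is contained in the one above.
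\end{remark}

Throughout, $\eps>0$ is smaller than a suitable absolute constant. The constants $C$ and those implied by $O(\cdot)$ are absolute. In particular they do not depend on $\eps$, on the domain or on the period $q$.

\section{A preliminary reduction}\label{s:reduction}

For small $\delta$ the domains in $\cS^6_\delta$ have positive curvature. Put
\[
N(\theta)=(\cos\theta,\sin\theta),\qquad T(\theta)=(-\sin\theta,\cos\theta).
\]
Let $P(\theta)$ be the boundary point with outer normal $N(\theta)$, let $h=\langle P,N\rangle$ be the support function, and let $\rho(\theta)$ be the radius of curvature at $P(\theta)$. Then
\begin{equation}\label{e:support}
P=hN+h'T,\qquad P'=\rho T,\qquad \rho=h+h'',
\end{equation}
and the perimeter equals $\int_0^{2\pi}h\,d\theta$. A family is continuous exactly when its support functions vary continuously in the uniform norm.

For $\Om\in\cS^6_\delta$, the angle $\theta$ is $C^6$-close to an affine function of the arc-length $s$, and $\rho=ds/d\theta$. Thus, given $\eps$, we can choose $\delta$ so that every $\Om\in\cS^6_\delta$ of perimeter $2\pi$ satisfies
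\begin{equation}\label{e:close}
\|\rho-1\|_{C^5}\le\eps .
\end{equation}

We call $\Om$ \emph{normalized} if it is symmetric about the horizontal coordinate axis and its \emph{marked point} $P(0)$ is the origin. In this case $h$ and $\rho$ are even, and
\begin{equation}\label{e:h}
h(\theta)=\int_0^\theta\rho(t)\sin(\theta-t)\,dt .
\end{equation}

A domain with an axis of direction $N(a)$ is normalized by a rotation through $-a$ followed by a translation. Along a family the angle $a$ need not have a continuous choice, because the family may switch axes at a domain that has several. The next lemma shows that this does not matter.

\begin{lemma}\label{l:axes}
Let $(\Om_\tau)_{|\tau|\le 1}$ be a continuous family in $\cS^6$ with constant perimeter. Assume that its members are congruent over every interval on which the direction of an axis can be chosen continuously. Then the family is isometric.
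\end{lemma}

\begin{proof}
Let $A(\tau)$ be the set of $a\in\R$ such that $N(a)$ is the direction of an axis of $\Om_\tau$. Limits of axes are axes, so $\{(\tau,a):a\in A(\tau)\}$ is closed. Either $\Om_\tau$ is a disk and $A(\tau)=\R$, or $\Om_\tau$ has finitely many axes, say $m$, and $A(\tau)$ is a coset of $\frac\pi m\Z$.

If all the domains are disks, we are done. Otherwise let $m$ be the least number of axes that occurs, and let $U$ be the set of $\tau$ at which it occurs. We have $\tau\notin U$ if and only if $A(\tau)$ meets every closed interval of length $\pi/(m+1)$. This is a closed condition, so $U$ is open in $[-1,1]$.

Let $I$ be a component of $U$. The map $A:I\to\R/\frac\pi m\Z$ has closed graph and compact target. It is therefore continuous, and it lifts to a continuous map $a:I\to\R$. By assumption the domains are congruent over $I$, and by continuity they are congruent over $\overline I$. Hence $\overline I\subset U$. So $I$ is both open and closed, and $I=[-1,1]$.
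\end{proof}

\section{Billiard dynamics of \texorpdfstring{$\Z_2$}{Z2}-symmetric domains}\label{s:billiard}

In this section all domains belong to $\cS^6$ and have positive curvature. The first lemma and its proof are from~\cite[\S4]{DKW}.

\begin{lemma}\label{l:null}
The set $\LS(\Om)$ has Lebesgue measure zero. In particular, a continuous function from an interval to $\LS(\Om)$ is constant.
\end{lemma}

\begin{proof}
The billiard map $f$ is $C^2$ on the open annulus $\partial\Om\times(0,\pi)$. Let $G_q(z)$ be the perimeter of the closed polygon whose vertices are the base points of $z,f(z),\dots,f^{q-1}(z)$. This function is $C^2$ on the open set where the first and last vertices differ. By the law of reflection, the perimeter is stationary with respect to each vertex of a closed geodesic. So the length of a closed geodesic with $q$ vertices is a critical value of $G_q$. By Sard's theorem~\cite{Sard}, the critical values of a real $C^2$ function on a surface form a null set. Thus $\LS(\Om)$ is a countable union of null sets.
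\end{proof}

We describe a polygon by the normal angles of its sides. For $q\ge2$, let $\Psi_q$ be the compact set of non-decreasing real sequences $\psi=(\psi_k)_{k\in\Z}$ with
\[
\psi_{k+q}=\psi_k+2\pi,\qquad \psi_{-1-k}=-\psi_k .
\]
For $\psi\in\Psi_q$ put
\[
\theta_k=\frac{\psi_{k-1}+\psi_k}2,\qquad \vp_k=\frac{\psi_k-\psi_{k-1}}2 .
\]
Then $\theta_0=0$, $\vp_{-k}=\vp_k\ge0$, and the $\vp_k$ sum to $\pi$ over a period. Define a linear functional on $2\pi$-periodic functions by
\[
\ell_\psi(g)=2\sum_{k=0}^{q-1}g(\theta_k)\sin\vp_k ,
\qquad\text{so that}\qquad |\ell_\psi(g)|\le2\pi\|g\|_\infty .
\]
Since $2\sin\vp_k\,N(\theta_k)=T(\psi_{k-1})-T(\psi_k)$, summation by parts gives
\begin{equation}\label{e:length}
\ell_\psi(h)=\sum_{k=0}^{q-1}\big\langle P(\theta_{k+1})-P(\theta_k),\,T(\psi_k)\big\rangle .
\end{equation}
In particular $\ell_\psi(h)$ does not change when $\Om$ is translated. For a normalized domain we set
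\[
\Delta_q(\Om)=\max_{\psi\in\Psi_q}\ell_\psi(h),\qquad
F(\xi,\vp)=\int_0^\vp\rho(\xi+t)\sin t\,dt .
\]
Note that $F(\xi,\vp)>0$ for $0<|\vp|\le\pi$.

\begin{lemma}\label{l:orbit}
Let $\Om$ be normalized and let $\psi\in\Psi_q$ realize $\Delta_q(\Om)$. Then
\begin{equation}\label{e:critical}
\vp_k>0\quad\text{and}\quad F(\psi_k,\vp_{k+1})=F(\psi_k,-\vp_k)\qquad\text{for all }k.
\end{equation}
The points $P(\theta_k)$ form a closed geodesic of length $\Delta_q(\Om)$, so $\Delta_q(\Om)\in\LS(\Om)$.
\end{lemma}

\begin{proof}
Let $D_k$ be the partial derivative of $\ell_\psi(h)$ with respect to $\psi_k$, where only the periodicity of $\psi$ is imposed. By~\eqref{e:support},
\begin{align*}
D_k&=h'(\theta_k)\sin\vp_k+h(\theta_k)\cos\vp_k
 +h'(\theta_{k+1})\sin\vp_{k+1}-h(\theta_{k+1})\cos\vp_{k+1}\\
&=\big\langle P(\theta_k)-P(\theta_{k+1}),\,N(\psi_k)\big\rangle
 =\int_{\theta_k}^{\theta_{k+1}}\rho(\theta)\sin(\theta-\psi_k)\,d\theta\\
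&=F(\psi_k,\vp_{k+1})-F(\psi_k,-\vp_k).
\end{align*}
As $\rho$ is even, $D_{-1-k}=-D_k$. Suppose that $D_k\ne0$ for some $k$. Then $k\not\equiv-1-k\pmod q$. Add $t$ to the $\psi_j$ with $j\equiv k$, and subtract $t$ from those with $j\equiv-1-k$. This variation preserves periodicity and symmetry, and it changes $\ell_\psi(h)$ at the rate $2D_k$.

If some angle $\vp_j$ vanishes, there is a $k$ with $\vp_k=0<\vp_{k+1}$. Then $D_k>0$. For $t>0$ the variation decreases only $\vp_{k+1}$ and its mirror image $\vp_{-1-k}=\vp_{k+1}$, so it stays in $\Psi_q$ for small $t$. This contradicts maximality, and hence all the angles are positive. The variation is now admissible for small $t$ of either sign, so every $D_k$ vanishes. This proves~\eqref{e:critical}.

The equation $D_k=0$ says that the chord $P(\theta_{k+1})-P(\theta_k)=\int_{\theta_k}^{\theta_{k+1}}\rho T\,d\theta$ is a multiple of $T(\psi_k)$. We have $\theta_k<\psi_k<\theta_{k+1}\le\theta_k+\pi$, so both vectors have positive scalar product with $T\big((\theta_k+\theta_{k+1})/2\big)$, and the multiple is positive. Therefore the polygon arrives at $P(\theta_k)$ with direction $T(\theta_k-\vp_k)$ and leaves with direction $T(\theta_k+\vp_k)$. This is the law of reflection. By~\eqref{e:length}, the length of the polygon is $\ell_\psi(h)$.
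\end{proof}

The heart of the matter is that these lengths determine the domain.

\begin{theorem}\label{t:two}
There exists $\eps>0$ with the following property. If $\Om$ and $\tilde\Om$ are normalized domains of perimeter $2\pi$ that satisfy~\eqref{e:close}, then their support functions satisfy
\[
\|\tilde h-h\|_\infty\le2\,\sup_{q\ge2}\,q^2\big|\Delta_q(\tilde\Om)-\Delta_q(\Om)\big| .
\]
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Take $\eps$ from Theorem~\ref{t:two}, and $\delta$ so that~\eqref{e:close} holds. The perimeter of $\Om_\tau$ is continuous in $\tau$ and belongs to $\LS(\Om_\tau)=\LS(\Om_0)$. By Lemma~\ref{l:null} it is constant, and after a dilation we may assume that it is $2\pi$.

Suppose that on some interval $\Om_\tau$ has an axis of direction $N(a(\tau))$, with $a$ continuous. Let $\hat\Om_\tau$ be the corresponding normalized domain. By translation invariance,
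\[
\Delta_q(\hat\Om_\tau)=\max_{\psi\in\Psi_q}\ell_\psi\big(h_\tau(a(\tau)+\cdot\,)\big),
\]
which is continuous in $\tau$. By Lemma~\ref{l:orbit} this function takes values in $\LS(\Om_0)$, so it is constant. Theorem~\ref{t:two} shows that $\hat\Om_\tau$ is constant on the interval, and Lemma~\ref{l:axes} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:two}}\label{s:proof}

\subsection{Lazutkin coordinates}
In terms of $\theta$, the Lazutkin parameter is
\[
x(\theta)=\int_0^\theta w(t)\,dt,\qquad w=c\,\rho^{1/3},
\]
where the constant $c$ is chosen so that $x(2\pi)=2\pi$. Under~\eqref{e:close} we have $\|w-1\|_{C^5}=O(\eps)$. In this parameter the orbits are almost regular polygons.

\begin{lemma}\label{l:lazutkin}
Let $\Om$ be normalized and satisfy~\eqref{e:close}, and let $\psi\in\Psi_q$ satisfy~\eqref{e:critical}. Then, for $0\le k<q$,
\begin{equation}\label{e:lazutkin}
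x(\theta_k)=\frac{2\pi k}q+O(\eps q^{-2}),\qquad
w(\theta_k)\sin\vp_k=\big(1+O(\eps q^{-2})\big)\sin\frac\pi q .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{s:appendix}.

\subsection{Riemann sums with displaced nodes}

\begin{lemma}\label{l:sampling}
Let $u(x)=\sum_{j\ge1}a_j\cos jx$ with $|a_j|\le Mj^{-2}$. Let $0<\eta\le1$, and suppose that $|x_k-2\pi k/q|\le\eta q^{-2}$ for $0\le k<q$. Then
\[
\frac1q\sum_{k=0}^{q-1}\big|u(x_k)-u(2\pi k/q)\big|\le C\sqrt\eta\,Mq^{-2}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the sum of the first $p=\lceil q^2/\eta\rceil$ terms of the series. Then $\|u-v\|_\infty\le M/p\le\eta Mq^{-2}$, so it suffices to prove the bound for $v$. Parseval's identity gives
\[
\|v'\|_{L^2}\le CM,\qquad \|v''\|_{L^2}\le CM\sqrt p\le CMq/\sqrt\eta .
\]
The arcs $I_k$ of length $2\pi/q$ centered at $2\pi k/q$ tile the circle, and $x_k\in I_k$. On each of them
\[
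\max_{I_k}|v'|\le\frac q{2\pi}\int_{I_k}|v'|+\int_{I_k}|v''| .
\]
Summing over $k$ and using the Cauchy--Schwarz inequality, we get $\sum_k\max_{I_k}|v'|\le CMq/\sqrt\eta$. The claim follows, because $|v(x_k)-v(2\pi k/q)|\le\eta q^{-2}\max_{I_k}|v'|$.
\end{proof}

\subsection{Comparison of two domains}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Objects attached to $\tilde\Om$ carry a tilde. Put $n=\tilde h-h$, which we may assume is not identically zero, and define $u$ by
\[
n(\theta)=w(\theta)\,u(x(\theta)).
\]
The function $u$ is even and $2\pi$-periodic, and $u(0)=0$. The perimeters agree, so $\int_0^{2\pi} u\,dx=\int_0^{2\pi} n\,d\theta=0$. By~\eqref{e:close} and~\eqref{e:h} we have $\|n\|_{C^5}=O(\eps)$, hence $\|u\|_{C^5}=O(\eps)$. Therefore
\[
u(x)=\sum_{j\ge1}a_j\cos jx,\qquad |a_j|\le C\eps j^{-5}.
\]

\smallskip
\emph{Step 1: choice of the period.}
Fix $q\ge1$ at which $j^2|a_j|$ is largest, and let $M=q^2|a_q|>0$. The Riemann sum
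\[
R=\frac1q\sum_{k=0}^{q-1}u(2\pi k/q)=\sum_{m\ge1}a_{mq}
\]
satisfies
\begin{equation}\label{e:dominant}
|R|\ge\frac M{q^2}\Big(1-\sum_{m\ge2}\frac1{m^2}\Big)
=\Big(2-\frac{\pi^2}6\Big)\frac M{q^2}>\frac M{3q^2}.
\end{equation}
For $q=1$ we would have $R=u(0)=0$. Thus $q\ge2$.

\smallskip
\emph{Step 2: at this period one parameter serves both domains.}
By the choice of $q$,
\[
\sum_{j\ge1}j^2|a_j|\le q\cdot q^2|a_q|+C\eps\sum_{j>q}j^{-3}=O(\eps q^{-2}).
\]
So $\|u\|_{C^2}$ and $\|n\|_{C^2}$ are $O(\eps q^{-2})$. Since $\tilde\rho-\rho=n+n''$, the functions $\tilde w-w$ and $\tilde x-x$ are uniformly $O(\eps q^{-2})$ on $[0,2\pi]$. Let $\psi,\tilde\psi\in\Psi_q$ realize $\Delta_q(\Om)$ and $\Delta_q(\tilde\Om)$. By Lemmas~\ref{l:orbit} and~\ref{l:lazutkin}, the estimates~\eqref{e:lazutkin} hold for both $\psi$ and $\tilde\psi$ with the \emph{same} functions $x$ and $w$.

\smallskip
\emph{Step 3: the lengths differ.}
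We use~\eqref{e:lazutkin}, the bound $\|u\|_\infty\le\pi^2M/6$, and Lemma~\ref{l:sampling} with $\eta=C\eps$. They give
\begin{equation}\label{e:sum}
\frac{\ell_\psi(n)}{2q\sin(\pi/q)}
=\frac1q\sum_{k=0}^{q-1}u(x(\theta_k))\big(1+O(\eps q^{-2}) \big)
=R+O\big(\sqrt\eps\,Mq^{-2}\big),
\end{equation}
and the same estimate holds for $\ell_{\tilde\psi}(n)$. By maximality, $\ell_\psi(\tilde h)\le\Delta_q(\tilde\Om)$ and $\ell_{\tilde\psi}(h)\le\Delta_q(\Om)$, that is,
\[
\ell_\psi(n)\le\Delta_q(\tilde\Om)-\Delta_q(\Om)\le\ell_{\tilde\psi}(n).
\]
Consequently
\[
\frac{\Delta_q(\tilde\Om)-\Delta_q(\Om)}{2q\sin(\pi/q)}=R+O\big(\sqrt\eps\,Mq^{-2}\big).
\]
For small $\eps$, by~\eqref{e:dominant}, the right side has absolute value at least $M/(4q^2)$. As $2q\sin(\pi/q)\ge4$, we obtain $q^2|\Delta_q(\tilde\Om)-\Delta_q(\Om)|\ge M$. Finally, $\|n\|_\infty\le(1+C\eps)\pi^2M/6\le2M$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

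\textsc{The linearized operator:} the injectivity theorem of~\cite{DKW} also follows from the argument above. Let $\Om$ be normalized and satisfy~\eqref{e:close}, and let $n$ be an even $C^2$ function with $n(0)=0$ and $\int_0^{2\pi} n\,d\theta=0$. Suppose that for each $q\ge2$ we have $\ell_\psi(n)=0$ for some $\psi\in\Psi_q$ satisfying~\eqref{e:critical}. Since $j^2a_j\to0$, Step~1 applies if $n\ne0$, and then~\eqref{e:dominant} contradicts~\eqref{e:sum}. Hence $n=0$.

\textsc{Deformations:} Theorem~\ref{t:two} does not say that the set $\LS(\Om)$ alone determines $\Om$. The continuous family is what allows us to match the numbers $\Delta_q$ of two domains with the same Length Spectrum.

\appendix

\section{Lazutkin coordinates}\label{s:appendix}

\begin{proof}[Proof of Lemma~\ref{l:lazutkin}]
We first find an almost conserved quantity. For $0<|\vp|\le\pi$ write
\[
\frac{F(\xi,\vp)}{1-\cos\vp}=\int_0^1\rho(\xi+t\vp)\,K(\vp,t)\,dt,\qquad
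K(\vp,t)=\frac{\vp\sin(t\vp)}{1-\cos\vp}.
\]
The kernel $K$ extends smoothly to $[-\pi,\pi]\times[0,1]$. It is even in $\vp$, and it satisfies $\int_0^1K\,dt=1$ and $K(0,t)=2t$. So the quotient on the left is $1+O(\eps)$ in $C^3(\R\times[-\pi,\pi])$. At $\vp=0$ its value is $\rho(\xi)$ and its $\vp$-derivative is $\frac23\rho'(\xi)$. It follows that
\[
\Lambda(\xi,\vp)=\log\frac{F(\xi,\vp)}{1-\cos\vp}-\frac13\log\rho(\xi)-\frac23\log\rho(\xi+\vp)
\]
is $O(\eps)$ in $C^3$, and that $\Lambda=\partial_\vp\Lambda=0$ at $\vp=0$. Put $b=\frac12\partial_\vp^2\Lambda(\cdot,0)$. Then $\|b\|_{C^1}=O(\eps)$, and Taylor's formula gives $\Lambda(\xi,\vp)=b(\xi+\vp)\vp^2+O(\eps|\vp|^3)$. In other words,
\[
\log F(\xi,\vp)=\tfrac13\log\rho(\xi)+J(\xi+\vp,\vp)+O(\eps|\vp|^3),
\]
where
\[
J(\theta,\vp)=\log\big(\rho(\theta)^{2/3}(1-\cos\vp)\big)+b(\theta)\vp^2
\]
is even in $\vp$. Since $\psi_k-\vp_k=\theta_k$ and $\psi_k+\vp_{k+1}=\theta_{k+1}$, equation~\eqref{e:critical} becomes
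\[
J(\theta_{k+1},\vp_{k+1})-J(\theta_k,\vp_k)=O\big(\eps(\vp_k^3+\vp_{k+1}^3)\big).
\]
Let $\vp_*=\max_k\vp_k$. Over a period $\sum\vp_k^3\le\pi\vp_*^2$, so $J(\theta_k,\vp_k)$ is constant up to $O(\eps\vp_*^2)$. The term $b(\theta_k)\vp_k^2$ is also $O(\eps\vp_*^2)$. Hence there is $A>0$, independent of $k$, such that
\begin{equation}\label{e:invariant}
w(\theta_k)\sin(\vp_k/2)=A\big(1+O(\eps\vp_*^2)\big).
\end{equation}

Next we estimate the angles. As $\vp_*\le\pi$, equation~\eqref{e:invariant} shows that the numbers $\sin(\vp_k/2)$ agree up to a factor $1+O(\eps)$. The mean of the $\vp_k$ is $\pi/q$, so $\sin(\pi/2q)$ lies between the least and the greatest of these numbers. Since $\pi/2q\le\pi/4$, we conclude that
\[
\vp_k=\frac\pi q\big(1+O(\eps)\big).
\]
In particular $\vp_k\le 2$, and the error in~\eqref{e:invariant} is $O(\eps q^{-2})$. The functions $g(t)=t/\sin(t/2)$ and $g(t)=(\sin t)/t$ are smooth, even and positive on $[-2,2]$. For each of them $g'(t)=O(|t|)$, and so
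\begin{equation}\label{e:even}
g(\vp_k)=g(\pi/q)\big(1+O(\eps q^{-2})\big).
\end{equation}
With the first choice of $g$, we get $w(\theta_k)\vp_k=B+O(\eps q^{-3})$ for some $B$ independent of $k$.

Finally we locate the vertices. Expanding $x$ at $\theta_k$ gives
\begin{align}
x(\psi_k)-x(\psi_{k-1})&=2w(\theta_k)\vp_k+O(\eps q^{-3})=2B+O(\eps q^{-3}),\label{e:step}\\
x(\psi_k)-x(\theta_k)&=B+O(\eps q^{-2}).\label{e:half}
\end{align}
Summing~\eqref{e:step} over a period, we find $B=\pi/q+O(\eps q^{-3})$. Thus $w(\theta_k)\vp_k=\frac\pi q(1+O(\eps q^{-2}))$, and~\eqref{e:even} with the second choice of $g$ gives the second estimate in~\eqref{e:lazutkin}. Summing~\eqref{e:step} from $1$ to $k$ and using~\eqref{e:half} at both ends, we get
\[
x(\theta_k)-x(\theta_0)=\frac{2\pi k}q+O(\eps q^{-2}).
\]
Since $x(\theta_0)=x(0)=0$, this is the first estimate in~\eqref{e:lazutkin}.
\end{proof}

\begin{thebibliography}{99}

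\bibitem{AM} K.~G. Andersson and R.~B. Melrose, \emph{The propagation of singularities along gliding rays}, Invent. Math. \textbf{41} (1977), 197--232.

\bibitem{ADK} A.~Avila, J.~De~Simoi and V.~Kaloshin, \emph{An integrable deformation of an ellipse of small eccentricity is an ellipse}, Ann. of Math. (2) \textbf{184} (2016), 527--558.

\bibitem{BBN} L.~Baracco, O.~Bernardi and A.~Nardi, \emph{Area spectral rigidity for axially symmetric symplectic billiard tables}, arXiv:2410.12644.

\bibitem{BBS} S.~Baranzini, M.~Bialy and A.~Sorrentino, \emph{Isoperimetric-type inequalities for Mather's $\beta$-function of convex billiards}, arXiv:2509.06915.

\bibitem{BM} M.~Bialy and A.~E. Mironov, \emph{Angular billiard and algebraic Birkhoff conjecture}, Adv. Math. \textbf{313} (2017), 102--126.

\bibitem{DKW} J.~De~Simoi, V.~Kaloshin and Q.~Wei, \emph{Dynamical spectral rigidity among $\Z_2$-symmetric strictly convex domains close to a circle} (Appendix B coauthored with H.~Hezari), Ann. of Math. (2) \textbf{186} (2017), 277--314.

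\bibitem{FKS} C.~Fierobe, V.~Kaloshin and A.~Sorrentino, \emph{A billiard table close to an ellipse is deformationally spectrally rigid among dihedrally symmetric domains}, arXiv:2511.20062.

\bibitem{FSV} C.~Fierobe, A.~Sorrentino and A.~Vig, \emph{Deformational spectral rigidity of axially-symmetric symplectic billiards}, arXiv:2410.13777.

\bibitem{Ga} P.~X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{GWW} C.~Gordon, D.~Webb and S.~Wolpert, \emph{One cannot hear the shape of a drum}, Bull. Amer. Math. Soc. \textbf{27} (1992), 134--138.

\bibitem{GL} C.~Guillarmou and T.~Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. (2) \textbf{190} (2019), 321--344.

\bibitem{He} H.~Hezari, \emph{Robin spectral rigidity of strictly convex domains with a reflectional symmetry}, arXiv:1609.01011.

\bibitem{Ka} M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no.~4, part II, 1--23.

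\bibitem{La} V.~F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR-Izv. \textbf{7} (1973), 185--214.

\bibitem{Sard} A.~Sard, \emph{The measure of the critical values of differentiable maps}, Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\end{thebibliography}

\end{document}
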